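# Classification, uniqueness and Morse index for slightly subcritical problems with non-power nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clapp, Pardo, Pistoia and Saldaña constructed a one-bubble solution of the Dirichlet problem for $-\Delta u=u^{\frac{N+2}{N-2}}[\ln(e+u)]^{-\varepsilon}$ at each non-degenerate critical point of the Robin function. We describe all positive solutions as $\varepsilon\to0$, in every dimension $N\ge3$ and without any energy assumption. We prove existence, local uniqueness, non-degeneracy and a Morse index formula for multi-bubble solutions, and a priori bounds for every $\varepsilon>0$. In every bounded convex domain the positive solution is unique for small $\varepsilon$.

## 1. Introduction

Let $N\ge 3$ and $p=\frac{N+2}{N-2}$. Let $\Omega\subset\mathbb R^N$ be a bounded domain that is **either of class $C^2$ or convex**. We study
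$$-\Delta u=f_\varepsilon(u):=\frac{|u|^{p-1}u}{L(|u|)^{\varepsilon}},\qquad u\in H_0^1(\Omega).\tag{$P_\varepsilon$}$$
The main example is $L(s)=\ln(e+s)$.

### 1.1 Previous results

For $L(s)=\ln(e+s)$ and smooth $\Omega$, the best results known to me are the following.

- Clapp, Pardo, Pistoia and Saldaña [CPPS] construct a positive solution blowing up at a given non-degenerate critical point of the Robin function.
- Ben Ayed, Fourti and Ghoudi [BFG] construct positive and sign-changing solutions with several blow-up points, at non-degenerate critical points of a reduced function. They assume $N\ge4$ and leave $N=3$ open.
- Fourti and Ghoudi [FG] construct, for $N\ge3$, one-bubble solutions and sign-changing towers at critical points of the Robin function that are stable in the sense of degree. Towers were also constructed by Deng and Yu [DY].
- Castro and Pardo [CP] prove a priori bounds for positive solutions when $\varepsilon>\frac2{N-2}$. Pardo and Sanjuán [PS] estimate the growth of radial solutions in a ball as $\varepsilon\to0$.

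More is known for the pure power, $L(s)=s$; see [H, R1, BLR, R2]. In that case Li, Wei and Zou [LWZ] prove local uniqueness, non-degeneracy and exact multiplicity results. They also prove uniqueness in smooth convex domains whose Robin function is a Morse function. The Robin function of a convex domain has only one critical point [CT], and non-degeneracy of such Robin centres was recently obtained by Liang and Wang [LW].

### 1.2 Setting

We assume that $L\in C^3(0,\infty)$ is positive and that $\omega(s):=sL'(s)/L(s)$ satisfies
$$\omega>0,\qquad \omega,\ s\omega',\ s^2\omega''\ \text{ are bounded on }(0,\infty),\qquad \lim_{s\to\infty}\frac{s\omega'(s)}{\omega(s)}=0 .$$
We say that $L$ is *of logarithmic type* if also $L(0+)>0$ and $\omega(s)\to0$ as $s\to\infty$. The function $\ln(e+s)$ is of logarithmic type. The choice $L(s)=s$ is allowed but is not of this type.

Functions in $H^1_0(\Omega)$ are extended by zero, and $\|u\|=\|\nabla u\|_{L^2(\mathbb R^N)}$. Put
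$$\alpha=[N(N-2)]^{\frac{N-2}4},\qquad \kappa=(N-2)|S^{N-1}|,\qquad \gamma=\frac{(N-2)\Gamma(N/2)^2}{4\Gamma(N)} .$$
We write the standard bubbles, which solve $-\Delta U=f_0(U)$, as
$$U_\lambda(x)=\alpha\lambda\big(|\lambda|^{\frac4{N-2}}+|x|^2\big)^{-\frac{N-2}2},\qquad\lambda\ne0 .$$
Let $G(x,y)=|x-y|^{2-N}-H(x,y)$ be the Green function of $\Omega$, so that $-\Delta G(\cdot,y)=\kappa\delta_y$. The Robin function is $\varrho(x)=H(x,x)>0$. On
$$\mathcal M_k=\{(\lambda,\xi)\in(\mathbb R\setminus\{0\})^k\times\Omega^k:\ \xi_i\ne\xi_j\text{ for }i\neq j\}$$
define, as in [BLR],
$$Q_k=\frac12\sum_i\varrho(\xi_i)\lambda_i^2-\sum_{i<j}G(\xi_i,\xi_j)\lambda_i\lambda_j,\qquad \Psi_k=Q_k-\sum_i\ln|\lambda_i| .$$
Let $\mathcal M_k^+$ be the subset where all $\lambda_i>0$.

The function $\Xi(t)=t^2/\omega(1/t)$ satisfies $t\Xi'/\Xi\to2$ as $t\to0$. So for small $\varepsilon>0$ there is a unique small $\eta=\eta_\varepsilon>0$ with
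$$\eta^2=\gamma\,\varepsilon\,\omega(1/\eta).\tag{1.1}$$
We set $\eta_0=0$. For $L(s)=\ln(e+s)$ one has $\eta_\varepsilon^2\sim2\gamma\varepsilon/|\ln\varepsilon|$.

A sequence $(u_n)$ has *profile* $a=(\lambda,\xi)\in\mathcal M_k$ *at scale* $t_n\to0^+$ if
$$\Big\|u_n-\sum_iU_{t_n\lambda_i}(\cdot-x_{i,n})\Big\|\to0\quad\text{for some }x_{i,n}\to\xi_i .$$
Solutions $u_n$ of $(P_{\varepsilon_n})$, with $\varepsilon_n\to0^+$, *concentrate at* $a$ if they have profile $a$ at scale $\eta_{\varepsilon_n}$. This determines $a$ up to a permutation of the indices.

### 1.3 Results

**Theorem 1.** *Let $k\ge1$ and let $\mathcal O\Subset\mathcal M_k$ be open. For small $\varepsilon>0$ there are $\Psi_{k,\varepsilon}\in C^2(\mathcal O)$ and a map $u_\varepsilon:\mathcal O\to H^1_0(\Omega)$ such that*
$$\|\Psi_{k,\varepsilon}-\Psi_k\|_{C^2(\mathcal O)}\to0,\qquad \Big\|u_\varepsilon(a)-\sum_iU_{\eta_\varepsilon\lambda_i}(\cdot-\xi_i)\Big\|\le C\eta_\varepsilon,$$
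*and the following hold.*

1. *$u_\varepsilon(a)$ solves $(P_\varepsilon)$ if and only if $\nabla\Psi_{k,\varepsilon}(a)=0$. In that case its Morse index is $k+\operatorname{ind}D^2\Psi_{k,\varepsilon}(a)$ and its nullity is that of $D^2\Psi_{k,\varepsilon}(a)$. This solution is positive if $a\in\mathcal M_k^+$.*
2. *If solutions $u_n$ of $(P_{\varepsilon_n})$ concentrate at $a\in\mathcal O$, then $u_n=u_{\varepsilon_n}(a_n)$ for large $n$, with $a_n\to a$.*

*In particular, at every non-degenerate critical point $a$ of $\Psi_k$ there concentrates a family of solutions, and any two such families coincide for small $\varepsilon$. These solutions are non-degenerate, with Morse index $k+\operatorname{ind}D^2\Psi_k(a)$.*

Existence also follows at every degenerate critical point that persists under $C^2$-small perturbations, for example an isolated one of non-zero local degree.

Call a sequence $\varepsilon_n\ge0$ *admissible* if $\varepsilon_n\to0$, or if it is bounded and $L$ is of logarithmic type.

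**Theorem 2.** *There are a compact set $K\subset\Omega$ and $d_0>0$, depending only on $\Omega$, with the following property. Let $(\varepsilon_n)$ be admissible and let $u_n$ be any positive solutions of $(P_{\varepsilon_n})$. Along a subsequence, one of the following holds.*

- **(a)** *$\varepsilon_n\to\varepsilon_\infty$, and $u_n$ converges uniformly to a positive solution of $(P_{\varepsilon_\infty})$.*
- **(b)** *$\varepsilon_n\to0$, and at scale $t_n=\eta_{\varepsilon_n}$ the sequence has a profile $(\lambda,\xi)\in\mathcal M_k^+$ that is a critical point of $\Psi_k$.*
- **(c)** *$\varepsilon_n\to0$, and at a scale $t_n$ with $\eta_{\varepsilon_n}/t_n\to0$ the sequence has a profile $(\lambda,\xi)\in\mathcal M_k^+$ that is a critical point of $Q_k$.*

*In cases (b) and (c) the blow-up set is $\{\xi_1,\dots,\xi_k\}\subset K$, we have $|\xi_i-\xi_j|\ge d_0$ for $i\ne j$, and $t_n\|u_n\|_\infty\to\alpha/\min_i\lambda_i$.*

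Case (c) corresponds to the degenerate case of [BLR]. It cannot occur for $k=1$, since $\varrho>0$. We also exclude it in convex domains and in star-shaped $C^2$ domains. I do not decide whether it occurs in other domains.

The first corollary strengthens the main theorem of [CPPS].

**Corollary 3.** *Let $\xi^*$ be a non-degenerate critical point of $\varrho$. For small $\varepsilon>0$ there is a positive solution $u_\varepsilon$ concentrating at $(\varrho(\xi^*)^{-1/2},\xi^*)$. It is non-degenerate and has Morse index $1+\operatorname{ind}D^2\varrho(\xi^*)$. Suppose that $\varepsilon_n\to0^+$ and that $u_n$ are positive solutions with $\|u_n\|_\infty\to\infty$ which are bounded outside each neighbourhood of $\xi^*$. Then $u_n=u_{\varepsilon_n}$ for large $n$.*

**Corollary 4.** *For small $\varepsilon>0$, all positive solutions satisfy $\|u\|\le C$ and $\|u\|_\infty\le C/\eta_\varepsilon$. If $L(s)=\ln(e+s)$, then for every $\bar\varepsilon>0$ all positive solutions with $0<\varepsilon\le\bar\varepsilon$ satisfy*
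$$\|u\|_\infty^2\le C(\Omega,\bar\varepsilon)\,\frac{1+|\ln\varepsilon|}{\varepsilon}.$$

**Corollary 5.** *Assume that*

- (H1) *no $Q_k$ has a critical point in $\mathcal M_k^+$;*
- (H2) *all positive solutions of $(P_0)$, and all critical points of the $\Psi_k$ in $\mathcal M_k^+$, are non-degenerate.*

*Let $n_0$ be the number of positive solutions of $(P_0)$, and let $n_k$ be the number of critical points of $\Psi_k$ in $\mathcal M_k^+$ modulo permutations. Then $\sum_{k\ge0}n_k<\infty$. For small $\varepsilon>0$, problem $(P_\varepsilon)$ has exactly $\sum_{k\ge0}n_k$ positive solutions, all non-degenerate. In a star-shaped $C^2$ domain, (H1) holds and $n_0=0$.*

**Theorem 6.** *Let $\Omega$ be any bounded convex domain. For small $\varepsilon>0$, problem $(P_\varepsilon)$ has exactly one positive solution $u_\varepsilon$. It is non-degenerate, has Morse index one, and $\eta_\varepsilon^2\|u_\varepsilon\|_\infty^2\to\alpha^2\min_\Omega\varrho$. For $L(s)=\ln(e+s)$ this reads*
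$$\lim_{\varepsilon\to0}\frac{\varepsilon}{|\ln\varepsilon|}\|u_\varepsilon\|_\infty^2=\frac{2[N(N-2)]^{\frac{N-2}2}\,\Gamma(N)}{(N-2)\,\Gamma(N/2)^2}\,\min_\Omega\varrho .$$

### 1.4 What is new

To my knowledge, the following are new for the nonlinearity of [CPPS]:

- the classification of all positive solutions;
- local uniqueness, non-degeneracy, the Morse index and the exact count;
- uniqueness in general convex domains;
- a priori bounds in general domains for $0<\varepsilon\le\frac2{N-2}$, with a rate that Theorem 6 shows to be sharp;
- solutions with several blow-up points for $N=3$.

For the pure power, Theorem 6 extends the uniqueness obtainable from [LWZ, LW] to convex domains with no boundary regularity, such as polytopes.

Theorem 2 follows the blow-up scheme of Schoen and Li [Li]. It uses moving spheres and a resulting mass bound in the spirit of Li and Zhang [LZ1, LZ2], and the boundary argument adapts [FLN]. Theorem 1 is a Lyapunov–Schmidt reduction in which the bubbles are moved by diffeomorphisms that are translations near the concentration points. Derivatives in $\xi$ then never fall on a bubble, which gives $C^2$ convergence in all dimensions at once.

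## 2. Preliminaries

Let $F_\varepsilon(s)=\int_0^sf_\varepsilon$ and $g(s)=|s|^{p-1}+|s|^{(p-1)/2}$. Let $Y(y)=(1+|y|^2)^{-(N-2)/2}$. Then $-\Delta Y=N(N-2)Y^p$ and
$$N(N-2)\int Y^p=\kappa,\qquad N(N-2)\int Y^{p+1}=(p+1)\kappa\gamma,\qquad \int|U_\lambda|^{p+1}=(p+1)\alpha^2\kappa\gamma.\tag{2.1}$$

We use two classical facts.

- **[CGS]** The positive solutions of $-\Delta v=N(N-2)v^p$ in $\mathbb R^N$ are the functions $t^{(N-2)/2}Y(t(y-y_0))$.
- **[R1, BE]** On $D^{1,2}(\mathbb R^N)$, the form $\mathfrak q_\lambda(w)=\int|\nabla w|^2-p|U_\lambda|^{p-1}w^2$ has kernel spanned by $\partial_\lambda U_\lambda,\partial_1U_\lambda,\dots,\partial_NU_\lambda$. It is negative at $U_\lambda$. On $\{w:\int|U_\lambda|^pw=0\}$ it is non-negative and vanishes only on the kernel.

For an admissible sequence write $f_n=f_{\varepsilon_n}$, $F_n=F_{\varepsilon_n}$ and $q_n(s)=f_n(s)/s$.

**Lemma 2.1.** *For each $\sigma>0$ there is $C$ such that, for large $n$, all $M\ge1$ and all $s>0$,*
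$$\omega(Ms)\le C(s^\sigma+s^{-\sigma})\,\omega(M),\qquad f_n(Ms)\le Cs^p(1+s^{-\sigma})f_n(M).\tag{2.2}$$
*Also $q_n+|f_n'|\le Cg$. If $M_n\to\infty$, then $\omega(M_n)=M_n^{o(1)}$ and $L(M_n)^{\varepsilon_n}=M_n^{o(1)}$. Moreover, locally uniformly in $s>0$,*
$$\omega(M_ns)/\omega(M_n)\to1,\qquad f_n(M_ns)/f_n(M_n)\to s^p.$$

*Proof.* The derivatives of $\ln\omega$ and $\ln L^{\varepsilon_n}$ with respect to $\ln s$ are $s\omega'/\omega$ and $\varepsilon_n\omega\geq0$. They are bounded on $[1,\infty)$ and small when $s$ and $n$ are large. Integration gives the limits, and (2.2) for $Ms\ge1$.

If $Ms<1$, then $\omega(Ms)\le C\le C'M^\sigma\omega(M)\le C's^{-\sigma}\omega(M)$. The same argument applies to the bounded function $L^{-\varepsilon_n}$ when $L$ is of logarithmic type. If $\varepsilon_n\to0$, then $\varepsilon_n\omega\le\sigma$ on all of $(0,\infty)$ and we integrate directly. Finally, take $M=1$ and use $f_n'=(p-\varepsilon_n\omega)q_n$. ∎

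By the Brezis–Kato theorem, elliptic regularity and the exterior ball condition, solutions belong to $C^2(\Omega)\cap C(\overline\Omega)$ and vanish on $\partial\Omega$.

The next lemma is the sweeping argument of Berestycki and Nirenberg [BN].

**Lemma 2.2.** *For $t$ in a compact interval $I$, let $D_t$ be bounded open sets, possibly empty, and let $w_t\in C^2(D_t)\cap C(\overline{D_t})$. Assume that:*

- *$|D_t|$ is continuous, the set $\{(t,x):x\in D_t\}$ is open in $I\times\mathbb R^N$, and $w_t(x)$ is continuous on it;*
- *$-\Delta w_t\ge-C|w_t|$ in $D_t$ and $w_t\ge0$ on $\partial D_t$;*
- *$w_t$ does not vanish identically on any component of $D_t$.*

*If $w_t\ge0$ in $D_t$ for one $t\in I$, then this holds for all $t\in I$.*

*Proof.* The set of such $t$ is closed. If $t$ belongs to it, then $w_t>0$ by the strong maximum principle. Choose a compact $D'\subset D_t$ with $|D_t\setminus D'|$ small. For $s$ near $t$ we have $D'\subset D_s$, $w_s>0$ on $D'$, and $|D_s\setminus D'|$ small. The maximum principle for sets of small measure gives $w_s\ge0$. So the set is also open. ∎

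Given a centre $z$, define the Kelvin transform
$$u^t(x)=\vartheta\,u\Big(z+\frac{t^2(x-z)}{|x-z|^2}\Big),\qquad \vartheta=\Big(\frac t{|x-z|}\Big)^{N-2}.$$
Suppose that $u>0$, $-\Delta u=f(u)$ and $f(s)/s^p$ is non-increasing. Since $-\Delta u^t=\vartheta^pf(u^t/\vartheta)$,
$$-\Delta u^t\ge f(u^t)\ \text{ for }|x-z|<t,\qquad -\Delta u^t\le f(u^t)\ \text{ for }|x-z|>t.\tag{2.3}$$

## 3. Proof of Theorem 2

Let $u_n$ be as in Theorem 2. Given points $x_n\in\Omega$, define
$$M_n=u_n(x_n),\qquad \mu_n^2=\frac{N(N-2)}{q_n(M_n)},\qquad v_n(y)=\frac{u_n(x_n+\mu_ny)}{M_n}.$$
Then $-\Delta v_n=N(N-2)f_n(M_nv_n)/f_n(M_n)$.

We call $(x_n)$ a *peak* if $M_n\to\infty$, $\operatorname{dist}(x_n,\partial\Omega)/\mu_n\to\infty$, and $v_n\to Y$ in $C^1_{loc}(\mathbb R^N)$. Its *mass* is
$$m_n=M_n\mu_n^{N-2}=\alpha^2M_n^{-1}L(M_n)^{\varepsilon_n(N-2)/2}=M_n^{-1+o(1)}.\tag{3.1}$$
By (2.1),
$$\lim_{R\to\infty}\lim_{n\to\infty}\frac1{m_n}\int_{B(x_n,R\mu_n)}f_n(u_n)=\kappa.\tag{3.2}$$

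### 3.1 Interior blow-up

**Lemma 3.1.** *Suppose that $\overline B(z_n,r_n)\subset\Omega$ and $r_n^2q_n(u_n(z_n))\to\infty$. Then along a subsequence there is a peak $x_n\in B(z_n,r_n)$ with $\mu_n=o(r_n)$.*

*Proof.* Let $y_n$ maximize $(r_n-|x-z_n|)^2q_n(u_n(x))$ on the ball, and put $s_n=r_n-|y_n-z_n|$. Then $s_n^2q_n(u_n(y_n))\to\infty$, so $u_n(y_n)\to\infty$.

If $x\in B(y_n,s_n/2)$ and $u_n(x)\ge u_n(y_n)$, then maximality and (2.2) give
$$\frac14\le\frac{q_n(u_n(y_n))}{q_n(u_n(x))}\le C\Big(\frac{u_n(y_n)}{u_n(x)}\Big)^{(p-1)/2}.$$
So the rescalings about $y_n$ are uniformly bounded on balls that exhaust $\mathbb R^N$. By Lemma 2.1, elliptic estimates and [CGS], a subsequence converges in $C^1_{loc}$ to some $t^{(N-2)/2}Y(t(y-y_0))$. The points corresponding to $y_0$ form the required peak. ∎

**Lemma 3.2.** *Let $(x_n)$ be a peak, with $\overline B(x_n,r_n)\subset\Omega$ and $R_n:=r_n/\mu_n\to\infty$. Then*
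$$\min_{|x-x_n|=r_n}u_n\le(1+o(1))\,m_nr_n^{2-N}.$$

*Proof.* Otherwise there is $b>1$ such that, along a subsequence, $v_n\ge(b^2/R_n)^{N-2}$ on $|y|=R_n$. For $t\in[\frac12,b]$, consider $w_t=v_n-v_n^t$ on $D_t=\{t<|y|<R_n\}$, with centre $0$. Since $v_n\le1+o(1)$ on $B(0,b)$,
$$v_n^t(y)\le(1+o(1))(t/|y|)^{N-2}\quad\text{in }\overline{D_t}.$$
Thus $w_t>0$ on $|y|=R_n$. Also $w_t=0$ on $|y|=t$.

We have $Y^t=(t^2+|y|^2/t^2)^{-(N-2)/2}$. So $Y-Y^{1/2}$ is positive for $|y|>\frac12$ and has positive radial derivative on $|y|=\frac12$. Hence $w_{1/2}\ge0$ for $\frac12\le|y|\le1$ and large $n$. For $1\le|y|\le R_n$, superharmonicity gives
$$v_n\ge\big(2^{-(N-2)/2}-o(1)\big)|y|^{2-N}>v_n^{1/2}.$$
By (2.3) and Lemma 2.2, $w_b\ge0$. In the limit, $Y\ge Y^b$ for $|y|>b$. This is false because $b>1$. ∎

**Lemma 3.3.** *There is $\theta=\theta(N)>0$ with the following property. Suppose that $z_n\to z\in\Omega$ and $u_n(z_n)\to\infty$, and let $d=\operatorname{dist}(z,\partial\Omega)$. Then along a subsequence there is a peak $x_n\to z$ such that*
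$$u_n(x)\le CM_nY\Big(\frac{x-x_n}{\mu_n}\Big)\le Cm_n|x-x_n|^{2-N}\quad\text{for }|x-x_n|\le\theta d.\tag{3.3}$$
*In particular, $u_n\to0$ locally uniformly in $B(z,\theta d)\setminus\{z\}$.*

*Proof.* Choose $\theta<1/16$ so small that
$$(\sqrt\theta+8\theta)^{2-N}-2^{N-2}\ge\tfrac23(\sqrt\theta)^{2-N}.$$
Put $D=B(z,4\theta d)$. By the maximum principle, $H(x,y)\le(d/2)^{2-N}$ for $y\in D$. So for any peak $(x_n)$ in $D$,
$$G(x,y)\ge\tfrac23(\sqrt\theta d)^{2-N}\qquad\text{if }y\in D\text{ and }|x-x_n|=\sqrt\theta d.$$
The Green representation $\kappa u_n=\int Gf_n(u_n)$ and Lemma 3.2 now give
$$\int_Df_n(u_n)\le\big(\tfrac32+o(1)\big)\kappa\,m_n\qquad\text{for every peak in }D.\tag{3.4}$$

Lemma 3.1, with $r_n\to0$ slowly, gives a peak $x_n\to z$. We claim that
$$|x-x_n|^2q_n(u_n(x))\le C\quad\text{in }B(x_n,2\theta d).\tag{3.5}$$
Suppose instead that the left side tends to infinity at points $z_n'$ of this ball. Then $|z_n'-x_n|/\mu_n\to\infty$, because $v_n\to Y$. Lemma 3.1 in $B(z_n',|z_n'-x_n|/2)$ gives a second peak $x_n'\in B(x_n,3\theta d)$, with $\mu_n+\mu_n'=o(|x_n-x_n'|)$.

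For fixed $R$ and large $n$, the two balls in (3.2) are disjoint and lie in $D$. Hence
$$\int_Df_n(u_n)\ge(1-o(1))\,\kappa\,(m_n+m_n').$$
This contradicts (3.4) for the peak of smaller mass, and proves (3.5).

By (3.5) and the Harnack inequality for $-\Delta u_n=q_n(u_n)u_n$, the maximum and minimum of $u_n$ on each sphere $|x-x_n|=r\le\theta d$ are uniformly comparable. The minimum is at most $CM_nY(r/\mu_n)$. Indeed, along any sequence of radii this follows from $v_n\to Y$ if $r/\mu_n$ is bounded, and from Lemma 3.2 if $r/\mu_n\to\infty$. ∎

### 3.2 The boundary

**Lemma 3.4.** *There is a compact $K\subset\Omega$, depending only on $\Omega$, such that $z_n\to x$ and $u_n(z_n)\to\infty$ imply $x\in K$.*

*Proof.* Fix $x_0\in\partial\Omega$. We first find $z\notin\overline\Omega$ and $\rho>0$ such that, with $t_0=|x_0-z|$,
$$\overline B(z,t_0)\cap\overline\Omega=\{x_0\},\qquad x+s(x-z)\in\Omega\quad\text{for }x\in\overline\Omega\cap B(x_0,\rho),\ 0<s\le\rho.\tag{3.6}$$
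If $\Omega$ is $C^2$, take $z$ close to $x_0$ on the outer normal.

If $\Omega$ is convex, let $T=\bigcup_{t>0}t(\Omega-x_0)$ and $T^*=\{e:e\cdot y\ge0\text{ for all }y\in T\}$. These convex cones meet. Otherwise some $e\neq0$ would satisfy $e\cdot y\geq0$ on $T$ and $e\cdot y\le0$ on $T^*$; then $e\in T^*$ and $|e|^2\le0$. So there is $e\in T^*$ with $x_0+e\in\Omega$. Take $z=x_0-e$. The first property in (3.6) holds because $e\in T^*$. The second follows from convexity, since $x+(x-z)\in\Omega$ for $x$ near $x_0$.

Choose $t_1>t_0$ with $\overline\Omega\cap\overline B(z,t_1)\subset B(x_0,\rho)$ and $t_1^2/t_0^2\le1+\rho$. For $t\in[t_0,t_1]$, let $D_t=\Omega\cap B(z,t)$ and $w_t=u_n^t-u_n$. By (3.6), $w_t$ is well defined, and it is positive on $\partial\Omega\cap B(z,t)$. It vanishes on the rest of $\partial D_t$. Every component of $D_t$ has a boundary point in $\partial\Omega\cap B(z,t)$, as one sees by moving towards $z$.

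Since $D_{t_0}=\emptyset$, (2.3) and Lemma 2.2 give $w_t\ge0$ for all $t$. With $t_2=(t_0+t_1)/2$ and $s_0=t_1^2/t_2^2-1$, this yields
$$u_n(x)\le(1+s)^{\frac{N-2}2}u_n(x+s(x-z))\qquad\text{for }x\in\Omega\cap B(z,t_2),\ 0<s\le s_0 .$$
Suppose that $z_n\to x\in B(z,t_2)$ and $u_n(z_n)\to\infty$. Then $u_n(z_n+s(z_n-z))\to\infty$ for every $s\in(0,s_0]$. This contradicts Lemma 3.3 at the interior point $x+s_0(x-z)$.

Let $K$ be $\overline\Omega$ minus the union of the balls $B(z,t_2)$ over all $x_0\in\partial\Omega$. ∎

### 3.3 Conclusion of the proof

Suppose first that $\|u_n\|_\infty$ is bounded along a subsequence. Since $(-\Delta)^{-1}:L^\infty(\Omega)\to C(\overline\Omega)$ is compact, a further subsequence converges uniformly to a non-negative solution. The limit is non-zero, because $Cg(\|u_n\|_\infty)\ge\|q_n(u_n)\|_\infty$ and the right side is at least the first Dirichlet eigenvalue. This is case (a).

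Now assume $\|u_n\|_\infty\to\infty$, and put $d_0=\theta\operatorname{dist}(K,\partial\Omega)$.

**Step 1: the blow-up set.** Apply Lemmas 3.3 and 3.4 repeatedly, passing to subsequences. Each new blow-up point lies in $K$, at distance at least $d_0$ from the earlier ones. So the process ends with a set $S=\{\xi_1,\dots,\xi_k\}$ and peaks $x_{i,n}\to\xi_i$ satisfying (3.3), such that $u_n$ is locally bounded in $\overline\Omega\setminus S$.

**Step 2: the limit away from $S$.** Fix a small $r>0$ and let $D_i=B(x_{i,n},r)$. By (3.3), (2.2) and dominated convergence,
$$m_{i,n}^{-1}f_n(u_n)1_{D_i}\rightharpoonup\kappa\delta_{\xi_i}.$$
The Green representation therefore gives $u_n\ge c\max_im_{i,n}$ at a fixed point of $\Omega\setminus S$. The Harnack inequality and (3.3) give $u_n\le C\min_im_{i,n}$ on compact subsets of the connected set $\Omega\setminus S$. So the masses are comparable. Put $t_n=m_{1,n}/\alpha$. We may assume that $m_{i,n}/(\alpha t_n)\to b_i\in(0,\infty)$.

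On a thin boundary strip $\Sigma$, the Green representation gives
$$\sup_\Sigma u_n\le C_\Sigma t_n+C|\Sigma|^{2/N}\sup_\Sigma u_n,$$
and the last term can be absorbed. Hence $u_n=O(t_n)$ and $f_n(u_n)=o(t_n)$ uniformly outside $\bigcup_i D_i$. Consequently
$$\frac{u_n}{\alpha t_n}\to W:=\sum_ib_iG(\cdot,\xi_i)\quad\text{in }C^1_{loc}(\Omega\setminus S).\tag{3.7}$$

**Step 3: Pohozaev identities.** For a ball $D$ of radius $r$, put
$$\mathcal P(w)=\int_{\partial D}\Big(r(\partial_\nu w)^2-\frac r2|\nabla w|^2+\frac{N-2}2w\,\partial_\nu w\Big),\qquad \mathcal P'(w)=\int_{\partial D}\Big(\partial_\nu w\,\nabla w-\frac12|\nabla w|^2\nu\Big).$$
Near $\xi_i$ write $W=b_i|x-\xi_i|^{2-N}+W_i$, with $W_i$ harmonic. On $B(\xi_i,r)$, both $\mathcal P(W)$ and $\mathcal P'(W)$ are independent of $r$. Letting $r\to0$ gives
$$\begin{aligned}\mathcal P(W)&=-\tfrac{N-2}2\kappa\, b_iW_i(\xi_i)=\tfrac{N-2}2\kappa\,b_i\,\partial_{\lambda_i}Q_k(b,\xi),\\ \mathcal P'(W)&=-\kappa\, b_i\nabla W_i(\xi_i)=\kappa\,\nabla_{\xi_i}Q_k(b,\xi).\end{aligned}\tag{3.8}$$

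Differentiation shows that $NF_n(s)-\frac{N-2}2sf_n(s)=\frac{N-2}2\varepsilon_n\int_0^s\omega f_n$. So the Pohozaev identities on $D_i$ read
$$\mathcal P'(u_n)+\int_{\partial D_i}F_n(u_n)\nu=0,\qquad \mathcal P(u_n)+r\int_{\partial D_i}F_n(u_n)=\frac{N-2}2\varepsilon_n\int_{D_i}\int_0^{u_n}\omega f_n .$$
The boundary terms containing $F_n$ are $o(t_n^2)$. By (3.7) and (3.8), the first identity gives $\nabla_\xi Q_k(b,\xi)=0$.

By (3.3), Lemma 2.1, dominated convergence and (2.1),
$$\int_{D_i}\int_0^{u_n}\omega f_n=(\kappa\gamma+o(1))\,\omega(M_{i,n})M_{i,n}m_{i,n}.$$
The second identity therefore gives
$$\frac{\gamma\,\varepsilon_n\,\omega(M_{i,n})M_{i,n}m_{i,n}}{\alpha^2t_n^2}\to b_i\,\partial_{\lambda_i}Q_k(b,\xi).\tag{3.9}$$

By (3.1) and Lemma 2.1, this forces $\varepsilon_n\le M_{i,n}^{-2+o(1)}$. Thus $\varepsilon_n\to0$. Since $|\ln L(M)|\le C\ln M$ for large $M$, also $L(M_{i,n})^{\varepsilon_n}\to1$. Now (3.1) gives
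$$M_{i,n}m_{i,n}\to\alpha^2,\qquad M_{i,n}\sim\frac{\alpha}{t_nb_i},\qquad \mu_{i,n}^{N-2}\sim(t_nb_i)^2.\tag{3.10}$$
So (3.9) becomes $\Xi(\eta_{\varepsilon_n})/\Xi(t_n)\to b_i\partial_{\lambda_i}Q_k(b,\xi)$, where $\Xi(0)=0$. The limit is thus a number $\tau\ge0$ independent of $i$, and $\eta_{\varepsilon_n}/t_n\to\sqrt\tau$.

**Step 4: the profile.** By Step 2, dominated convergence and (3.10),
$$\|u_n\|^2=\int u_nf_n(u_n)\to k\|U_1\|^2.$$
On each ball $B(x_{i,n},R\mu_{i,n})$, the gradient of $u_n-U_{t_nb_i}(\cdot-x_{i,n})$ tends to zero in $L^2$. As $R\to\infty$, these balls account for all of the limiting energy. Hence $(u_n)$ has profile $(b,\xi)$ at scale $t_n$. Moreover, (3.3) and the local convergence to $Y$ give $\|u_n\|_\infty\sim\max_iM_{i,n}$.

If $\tau=0$, we are in case (c) with $\lambda=b$. If $\tau>0$, put $\lambda=b/\sqrt\tau$. Then $\lambda_i\partial_{\lambda_i}Q_k(\lambda,\xi)=1$ and $t_nb_i\sim\eta_{\varepsilon_n}\lambda_i$, which is case (b). ∎

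## 4. Proof of Theorem 1

Write $f=f_\varepsilon$, $F=F_\varepsilon$, $\eta=\eta_\varepsilon$, $\delta=\eta^{2/(N-2)}$ and $J(u)=\frac12\|u\|^2-\int F(u)$. Then $U_{\eta\lambda}(x)=\eta^{-1}U_\lambda(x/\delta)$ and $\varepsilon=\eta^{2+o(1)}$. Constants are uniform for small $\varepsilon$ and $a\in\overline{\mathcal O}$.

The hypotheses on $L$ give $|s|^j|f^{(j)}(s)|\le C|s|g(s)$ for $0\le j\le3$ and $s\ne0$. In particular, $J$ is $C^2$. We also have
$$\begin{aligned}
|F(s+t)-F(s)-f(s)t|+|s|\,|f(s+t)-f(s)-f'(s)t|&\le C(g(s)+g(t))\,t^2,\\
s^2|f'(s+t)-f'(s)-f''(s)t|&\le C(g(s)+g(t))\,t^2,\\
|f(s+t)-f(s)|+|s|\,|f'(s+t)-f'(s)|&\le C(g(s)+g(t))\,|t|.
\end{aligned}\tag{4.1}$$
These follow from Taylor's formula if $|t|\le|s|/2$, and from the triangle inequality otherwise. Terms with a factor $s$ are read as zero at $s=0$. Splitting at a smaller multiple of $|s|$ gives, for every $\sigma>0$,
$$|f'(s+t)-f'(s)|\le\sigma g(s)+C_\sigma g(t).\tag{4.2}$$

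Fix $r>0$ such that the balls $B(\xi_i,4r)$ are disjoint and contained in $\Omega$ for all $a\in\overline{\mathcal O}$. Let $\chi\in C_c^\infty(B(0,r))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B(0,r/2)$. Put
$$v_\lambda=\chi U_{\eta\lambda},\qquad V_a=\sum_iv_{\lambda_i}(\cdot-\xi_i).$$
Then $\|v_\lambda-U_{\eta\lambda}\|\le C\eta$, and $|\partial_\lambda^jv_\lambda|\le C|v_\lambda|$ for $j=1,2$.

### 4.1 One bubble

Let $\Gamma=\chi|x|^{2-N}$. Define $h=-\alpha\Delta\Gamma$ for $x\neq0$ and $h(0)=0$. This is a smooth function supported in $\{r/2\le|x|\le r\}$. Let $\mathfrak b=\alpha\int h\Gamma$ and
$$R_\lambda=\eta^{-1}\big(-\Delta v_\lambda-f(v_\lambda)\big).$$

**Lemma 4.1.** *There are constants $c_\varepsilon$ such that, as $\varepsilon\to0$,*
$$R_\lambda\to\lambda h\ \text{ in }L^{\frac{2N}{N+2}},\qquad e_\varepsilon(\lambda):=\frac{J(v_\lambda)-c_\varepsilon}{\eta^2}\to e_0(\lambda):=\frac{\mathfrak b}2\lambda^2-\alpha^2\kappa\ln|\lambda| .$$
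*Both limits hold with two derivatives in $\lambda$, locally uniformly for $\lambda\ne0$.*

*Proof.* On the annulus $r/2\le|x|\le r$, we have $\eta^{-1}v_\lambda\to\alpha\lambda\Gamma$ with all derivatives in $(\lambda,x)$. There we also have $|\partial_\lambda^jf(v_\lambda)|\le C\eta g(\eta)=o(\eta)$ for $j\le2$.

On the ball $|x|<r/2$, we have $c\eta\le|v_\lambda|\le C/\eta$ and
$$\eta R_\lambda=f_0(v_\lambda)\big(1-L(|v_\lambda|)^{-\varepsilon}\big).$$
So $|\partial_\lambda^jR_\lambda|\le C\eta^{-1}\varepsilon|\ln\eta|\,|v_\lambda|^p$ there, for $j\le2$. This proves the first limit.

Next, $\eta^{-2}\partial_\lambda J(v_\lambda)=\int R_\lambda\,\eta^{-1}\partial_\lambda v_\lambda$. The contribution of the annulus tends to $\mathfrak b\lambda$ in $C^1_{loc}$. The ball contributes
$$\eta^{-2}\int_{|y|<r/(2\delta)}f_0(U_\lambda)\,\partial_\lambda U_\lambda\,\big(1-L(|U_\lambda|/\eta)^{-\varepsilon}\big)\,dy.$$
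Since $\int_{\mathbb R^N}f_0(U_\lambda)\partial_\lambda U_\lambda=0$, we may replace the constant $1$ by $L(1/\eta)^{-\varepsilon}$, with an error $O(\eta^{-2}\delta^N)=O(\delta^2)$ in $C^1_{loc}$.

Set $\Lambda_\varepsilon(s)=\eta^{-2}\big(L(1/\eta)^{-\varepsilon}-L(s/\eta)^{-\varepsilon}\big)$. Then $\Lambda_\varepsilon(1)=0$ and, by (1.1),
$$s\Lambda_\varepsilon'(s)=\frac1\gamma\,\frac{\omega(s/\eta)}{\omega(1/\eta)}\,L(s/\eta)^{-\varepsilon}\to\frac1\gamma .$$
By (2.2), $|\Lambda_\varepsilon|+|s\Lambda_\varepsilon'|\le C_\sigma(s^\sigma+s^{-\sigma})$ for any fixed $\sigma>0$ and small $\varepsilon$. By dominated convergence and (2.1), the contribution of the ball tends in $C^1_{loc}$ to
$$\frac1\gamma\int f_0(U_\lambda)\,\partial_\lambda U_\lambda\ln|U_\lambda|=\frac1{\gamma(p+1)}\,\partial_\lambda\int|U_\lambda|^{p+1}\ln|U_\lambda|=-\frac{\alpha^2\kappa}\lambda .$$
As $J(v_\lambda)$ is even in $\lambda$, it remains to take $c_\varepsilon=J(v_1)-\eta^2\mathfrak b/2$. ∎

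### 4.2 The auxiliary equation

Choose a non-zero radial function $0\le Z_0\in C_c^\infty(\mathbb R^N)$, supported in $\{|y|<|\lambda_i|^{2/(N-2)}\}$ for all $i$ and all $a\in\overline{\mathcal O}$. Let $Z_j=y_jZ_0$ for $1\le j\le N$. Since
$$\partial_\lambda U_\lambda=\alpha\big(|y|^2-|\lambda|^{\frac4{N-2}}\big)\big(|\lambda|^{\frac4{N-2}}+|y|^2\big)^{-N/2},$$
we have the following property.

**(Z)** The matrix of $L^2$ products of $(Z_0,\dots,Z_N)$ with $(\partial_\lambda U_{\lambda_i},\partial_1U_{\lambda_i},\dots,\partial_NU_{\lambda_i})$ is diagonal and invertible.

Put $Z_{ij}(x)=\delta^{-\frac{N+2}2}Z_j\big(\frac{x-\xi_i}\delta\big)$ and
$$E_\xi=\Big\{w\in H_0^1(\Omega):\int Z_{ij}w=0\text{ for all }i,j\Big\}.$$
This space does not depend on $\lambda$.

**Lemma 4.2.** *There is $c_0>0$ such that, for small $\varepsilon$ and $a\in\overline{\mathcal O}$, the self-adjoint operator representing $J''(V_a)$ on $E_\xi$ has no spectrum in $(-c_0,c_0)$. It has exactly $k$ negative eigenvalues, counted with multiplicity.*

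*Proof.* It suffices to argue along sequences $\varepsilon_n\to0$ and $a_n\to(\lambda,\xi)$. Rescale about the $i$-th centre by $w\mapsto\eta\,w(\xi_{i,n}+\delta y)$, which preserves the norm. The rescaled potential $\delta^2f'(V_{a_n})$, restricted to $|y|<r/\delta$, tends to $p|U_{\lambda_i}|^{p-1}$ in $L^{N/2}$.

By (Z), we can add to $U_{\lambda_i}$ an element of the kernel of $\mathfrak q_{\lambda_i}$ so that the sum is $L^2$-orthogonal to all $Z_j$. Cutting off far away preserves these conditions and the negativity of $\mathfrak q_{\lambda_i}$. Scaling back gives a $k$-dimensional subspace of $E_{\xi_n}$ on which $J''(V_{a_n})\le-c\|\cdot\|^2$.

Now consider the subspace of $E_{\xi_n}$, of codimension at most $k$, where $\int|U_{\eta\lambda_{i,n}}(x-\xi_{i,n})|^pw=0$ for all $i$. Suppose it contains $w_n$ with $\|w_n\|=1$ and $J''(V_{a_n})[w_n,w_n]\le o(1)$. The weak limits $w^i$ of the $k$ rescalings satisfy
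$$\sum_i\|w^i\|^2\le1\le\sum_i\int p|U_{\lambda_i}|^{p-1}(w^i)^2,\qquad \int|U_{\lambda_i}|^pw^i=\int Z_jw^i=0 .$$
So each $w^i$ lies in the kernel of $\mathfrak q_{\lambda_i}$, and then vanishes by (Z). This is a contradiction. Hence $J''(V_{a_n})\ge c\|\cdot\|^2$ on this subspace. The min–max principle completes the proof. ∎

By (4.2) and the Hölder and Sobolev inequalities, there is $\rho_0>0$, independent of $\varepsilon$, such that
$$\|J''(V_a+\phi)-J''(V_a)\|\le c_0/2\qquad\text{for }\|\phi\|\le\rho_0.\tag{4.3}$$
By Lemma 4.1, $\|J'(V_a)\|\le C\eta$. The contraction principle gives a unique $\phi_\varepsilon(a)\in E_\xi$ such that
$$\|\phi_\varepsilon(a)\|\le\rho_0,\qquad J'(V_a+\phi_\varepsilon(a))\big|_{E_\xi}=0.\tag{4.4}$$
It satisfies $\|\phi_\varepsilon(a)\|\le C\eta$. Define
$$u_\varepsilon(a)=V_a+\phi_\varepsilon(a),\qquad \Psi_{k,\varepsilon}(a)=\frac{J(u_\varepsilon(a))-kc_\varepsilon}{\alpha^2\kappa\eta^2}.$$
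The estimate for $u_\varepsilon(a)$ in Theorem 1 follows.

### 4.3 Convergence in $C^2$

Fix $a^0=(\lambda^0,\xi^0)\in\overline{\mathcal O}$. Choose $\zeta_i\in C_c^\infty(B(\xi_i^0,3r))$ equal to $1$ on $B(\xi_i^0,2r)$. For $\xi$ near $\xi^0$, the map
$$\Phi_\xi(x)=x+\sum_i\zeta_i(x)(\xi_i-\xi_i^0)$$
is a diffeomorphism of $\Omega$. Composition with $\Phi_\xi$ maps $E_\xi$ onto $E:=E_{\xi^0}$, and maps $V_a$ to $V:=V_{(\lambda,\xi^0)}$.

Let $j_\xi=\det D\Phi_\xi$ and $A_\xi=j_\xi(D\Phi_\xi)^{-1}(D\Phi_\xi)^{-T}$. These are smooth and independent of $\varepsilon$. On the support of $V$ they equal $1$ and the identity. For $w\in H^1_0(\Omega)$ define
$$I_\varepsilon(a,w)=\eta^{-2}\Big(J\big((V+\eta w)\circ\Phi_\xi^{-1}\big)-kc_\varepsilon\Big).$$
A change of variables shows that $I_\varepsilon$ is jointly $C^2$ and that
$$I_\varepsilon(a,w)=\sum_ie_\varepsilon(\lambda_i)+\sum_i\int R_{\lambda_i}(x-\xi_i^0)\,w+\frac12\int A_\xi\nabla w\cdot\nabla w-\mathcal N_\varepsilon(a,w),\tag{4.5}$$
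where
$$\mathcal N_\varepsilon=\eta^{-2}\int j_\xi\big[F(V+\eta w)-F(V)-f(V)\eta w\big].$$

In $\mathcal N_\varepsilon$, derivatives in $\xi$ fall only on $j_\xi$. Derivatives in $\lambda$ produce factors $\partial_\lambda V$ and $\partial^2_\lambda V$, which are bounded by $C|V|$. So, with $P=g(V)+g(\eta w)$, the inequalities (4.1) give
$$|D_a^l\mathcal N_\varepsilon|\le C\|Pw\|_{L^{\frac{2N}{N+2}}}\|w\|\quad(l=0,1,2),\qquad \|D_aD_w\mathcal N_\varepsilon\|\le C\|Pw\|_{L^{\frac{2N}{N+2}}}.\tag{4.6}$$

Write $h_i=h(\cdot-\xi_i^0)$, and define the limit functional
$$I_0(a,w)=\sum_ie_0(\lambda_i)+\sum_i\lambda_i\int h_iw+\frac12\int A_\xi\nabla w\cdot\nabla w .$$
Let $w_0(a)$ be its minimizer over all of $H^1_0(\Omega)$. It depends smoothly on $a$. We claim that
$$I_0(a,w_0(a))=\alpha^2\kappa\,\Psi_k(a).\tag{4.7}$$
After undoing the change of variables, we may assume $\xi=\xi^0$. With $\Gamma_i=\Gamma(\cdot-\xi_i)$, we have $-\Delta(G(\cdot,\xi_i)-\Gamma_i)=-h_i/\alpha$. Hence $w_0=\alpha\sum_i\lambda_i(G(\cdot,\xi_i)-\Gamma_i)$. The Green representation gives
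$$\int h_i\,G(\cdot,\xi_j)=-\alpha\kappa\,\big(G(\cdot,\xi_i)-\Gamma_i\big)(\xi_j)=\begin{cases}\alpha\kappa\,\varrho(\xi_i),&i=j,\\-\alpha\kappa\,G(\xi_i,\xi_j),&i\ne j.\end{cases}$$
At $w_0$, the last two terms of $I_0$ therefore sum to
$$\frac12\sum_i\lambda_i\int h_iw_0=\alpha^2\kappa\, Q_k-\frac{\mathfrak b}2\sum_i\lambda_i^2 .$$
This proves (4.7).

Let $w_\varepsilon(a)=\eta^{-1}\phi_\varepsilon(a)\circ\Phi_\xi\in E$. It solves $D_wI_\varepsilon|_E=0$. By the implicit function theorem and the uniqueness in (4.4), it is $C^1$ in $a$. Thus $\Psi_{k,\varepsilon}$ is $C^2$, and at $(a,w_\varepsilon(a))$ we have
$$\begin{gathered}\alpha^2\kappa\,D\Psi_{k,\varepsilon}=D_aI_\varepsilon,\qquad \alpha^2\kappa\,D^2\Psi_{k,\varepsilon}=D_a^2I_\varepsilon+D_aD_wI_\varepsilon[D_aw_\varepsilon],\\ D_w^2I_\varepsilon[D_aw_\varepsilon,\cdot\,]=-D_aD_wI_\varepsilon\quad\text{on }E.\end{gathered}\tag{4.8}$$
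The same formulas hold for $\Psi_k$, $I_0$ and $w_0$, with $H^1_0(\Omega)$ in place of $E$.

Take any $\varepsilon_n\to0$ and $a_n\in\mathcal O$ with $a_n\to a^0$. The functions $w_n=w_{\varepsilon_n}(a_n)$ are bounded in $H^1_0$. So the corresponding weights $P_n$ are bounded in $L^{N/2}$, and they tend to zero in $L^{N/2}$ outside each neighbourhood of the points $\xi_i^0$. Hence
$$\|P_nz_n\|_{L^{\frac{2N}{N+2}}}\to0\quad\text{whenever }z_n\text{ converges in }H_0^1(\Omega).\tag{4.9}$$

Let $\mathcal A_n$ be either $D_w^2I_{\varepsilon_n}(a_n,w_n)$ or $\int_0^1D_w^2I_{\varepsilon_n}(a_n,tw_n)\,dt$. By Lemma 4.2 and (4.3), these forms are uniformly invertible on $E$. By (4.9), $\mathcal A_n[z,\cdot\,]\to-\Delta z$ in $H^{-1}$ for each fixed $z$.

**Claim.** *Suppose that $z_n\in E$ and $\mathcal A_n[z_n,\cdot\,]=\ell_n$ on $E$, where $\ell_n\to\ell$ in $H^{-1}(\Omega)$. Then $z_n\to z:=(-\Delta)^{-1}\ell$ in $H_0^1(\Omega)$.*

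Points have zero capacity, so $z$ can be approximated by functions $z'$ vanishing near the $\xi_i^0$. Each such $z'$ lies in $E$ for large $n$, since the supports of the $Z_{ij}$ shrink to these points. Therefore
$$\limsup\|z_n-z'\|\le C\limsup\|\ell_n-\mathcal A_n[z',\cdot\,]\|_{H^{-1}}=C\|z-z'\|,$$
which proves the claim.

First apply the claim to $z_n=w_n$, with the averaged form and $\ell_n=-D_wI_{\varepsilon_n}(a_n,0)$. By Lemma 4.1, $\ell_n\to-\sum_i\lambda_i^0h_i$, so $w_n\to w_0(a^0)$.

By (4.5), (4.6), (4.9) and Lemma 4.1, the quantities $I_{\varepsilon_n}$, $D_aI_{\varepsilon_n}$, $D_a^2I_{\varepsilon_n}$ and $D_aD_wI_{\varepsilon_n}$ at $(a_n,w_n)$ now converge to those of $I_0$ at $(a^0,w_0(a^0))$.

Next apply the claim to the last equation in (4.8). This gives $D_aw_{\varepsilon_n}(a_n)\to D_aw_0(a^0)$. By (4.7) and (4.8),
$$D^l\Psi_{k,\varepsilon_n}(a_n)\to D^l\Psi_k(a^0)\qquad(l=0,1,2).$$
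Since $\overline{\mathcal O}$ is compact, $\Psi_{k,\varepsilon}\to\Psi_k$ in $C^2(\mathcal O)$.

### 4.4 Proof of assertion 1

Fix $a\in\mathcal O$, take $a^0=a$, and write $u=u_\varepsilon(a)$ and $w=w_\varepsilon(a)$. By (4.4), $-\Delta u-f(u)$ is a linear combination of the $Z_{ij}$. So $u\in C^2(\Omega)$, by the Brezis–Kato theorem and elliptic regularity.

For $X=(\dot\lambda,\dot\xi,\dot w)\in\mathbb R^{k(N+1)}\times E$, consider the curve
$$u(t)=\big(V_{(\lambda+t\dot\lambda,\xi)}+\eta(w+t\dot w)\big)\circ\Phi_{\xi+t\dot\xi}^{-1}.$$
It is differentiable in $H^1_0(\Omega)$ at $t=0$. Indeed, $u\in C^2(\Omega)$, the diffeomorphisms are the identity outside a fixed compact subset of $\Omega$, and composition with them is strongly continuous on $H^1_0(\Omega)$. The derivative is
$$\mathcal TX=\sum_i\dot\lambda_i\,\partial_{\lambda_i}V_a-\sum_i\zeta_i\,\dot\xi_i\cdot\nabla u+\eta\dot w .$$

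The products of the $Z_{ij}$ with $\partial_{\lambda_i}V_a$ and $\delta\zeta_i\partial_lu$ form a block-diagonal matrix. Its blocks are those of (Z), up to an error $O(\|\phi_\varepsilon(a)\|)$. So $\mathcal T$ is an isomorphism onto $H_0^1(\Omega)$.

We have $\eta^2DI_\varepsilon(a,w)X=J'(u)\mathcal TX$. Together with (4.4) and (4.8), this shows that $J'(u)=0$ if and only if $\nabla\Psi_{k,\varepsilon}(a)=0$.

In that case $J(u(t))=J(u)+\frac{t^2}2J''(u)[\mathcal TX,\mathcal TX]+o(t^2)$, and hence
$$\eta^2D^2I_\varepsilon(a,w)[X,X]=J''(u)[\mathcal TX,\mathcal TX].$$
Write $\dot a=(\dot\lambda,\dot\xi)$ and $\dot w=D_aw_\varepsilon\,\dot a+z$, with $z\in E$. By (4.8),
$$D^2I_\varepsilon[X,X]=\alpha^2\kappa\,D^2\Psi_{k,\varepsilon}[\dot a,\dot a]+J''(u)[z,z].$$
The last form is non-degenerate on $E$ and has index $k$, by Lemma 4.2 and (4.3). The formulas for the index and the nullity follow.

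If all $\lambda_i>0$, then $u^-\le|\phi_\varepsilon(a)|$. Testing the equation with $u^-$ gives
$$\|u^-\|^2\le C\int g(\phi_\varepsilon(a))(u^-)^2\le o(1)\|u^-\|^2.$$
So $u\ge0$, and $u>0$ by the strong maximum principle.

### 4.5 Proof of assertion 2

Let $u_n$ concentrate at $(\lambda,\xi)\in\mathcal O$, with centres $x_{i,n}$. Then $\tilde u_{i,n}(y)=\eta\,u_n(x_{i,n}+\delta y)$ tends to $U_{\lambda_i}$ in $L^1_{loc}$. The maps
$$(\lambda',y')\mapsto\Big(\int Z_j(y-y')\,\tilde u_{i,n}(y)\,dy-\int Z_jU_{\lambda'}\Big)_{0\le j\le N}$$
converge in $C^1$ near $(\lambda_i,0)$. The limit vanishes at that point and has invertible differential there, by (Z). So the maps have zeros $(\lambda_{i,n},y_{i,n})\to(\lambda_i,0)$.

Let $a_n$ have components $\lambda_{i,n}$ and $\xi_{i,n}=x_{i,n}+\delta y_{i,n}$. Then $u_n-V_{a_n}\in E_{\xi_n}$ and $\|u_n-V_{a_n}\|\to0$. The uniqueness in (4.4) gives $u_n=u_{\varepsilon_n}(a_n)$.

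Finally, let $a$ be a non-degenerate critical point of $\Psi_k$. By $C^2$ convergence, $\Psi_{k,\varepsilon}$ has exactly one critical point in a fixed small neighbourhood of $a$. This point tends to $a$, is non-degenerate, and has the same index. The last statement of Theorem 1 follows. ∎

## 5. Proofs of the corollaries

**Corollary 3.** The critical points of $\Psi_1$ in $\mathcal M_1^+$ are the pairs $(\varrho(\xi)^{-1/2},\xi)$ with $\nabla\varrho(\xi)=0$. The Hessian there is $2\varrho\oplus(2\varrho)^{-1}D^2\varrho$. Theorem 1 gives existence, non-degeneracy and the index.

By Theorem 2, every subsequence of $(u_n)$ has a further subsequence in case (b) or (c), with $k=1$ and $\xi_1=\xi^*$. Case (c) is impossible, since $\partial_\lambda Q_1>0$. So Theorem 1 gives $u_n=u_{\varepsilon_n}$ for large $n$. ∎

**Corollary 4.** Let $\varepsilon_n\to0$. In each case of Theorem 2, both $\|u_n\|$ and $\eta_{\varepsilon_n}\|u_n\|_\infty$ are bounded. This gives the first statement by contradiction. If $L$ is of logarithmic type and $\varepsilon_n$ stays in a compact subset of $(0,\infty)$, only case (a) can occur. Together with $\eta_\varepsilon^2\sim2\gamma\varepsilon/|\ln\varepsilon|$, this gives the second statement. ∎

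**Corollary 5.** Apply Theorem 2 with $\varepsilon_n=0$. Case (b) requires $\varepsilon_n>0$, and (H1) excludes (c). So the positive solutions of $(P_0)$ form a compact set, which is finite by (H2). Apply the implicit function theorem to $u-(-\Delta)^{-1}f_\varepsilon(u^+)$ in $C(\overline\Omega)$. Each of these solutions then continues to a locally unique, non-degenerate positive solution of $(P_\varepsilon)$.

By (H2) and Theorem 1, positive solutions concentrate at every critical point of $\Psi_k$ in $\mathcal M_k^+$. By Theorem 2, every such point has $\xi_i\in K$ and $|\xi_i-\xi_j|\ge d_0$. In particular, $k$ is bounded. The equation $\partial_{\lambda_i}\Psi_k=0$ gives $\lambda_i^2\varrho(\xi_i)\ge1$.

Suppose that $|\lambda|\to\infty$ along a sequence of critical points. A limit $(\hat\lambda,\hat\xi)$ of $(\lambda/|\lambda|,\xi)$ then satisfies $\nabla Q_k=0$. The equations $\varrho(\hat\xi_i)\hat\lambda_i=\sum_{j\ne i}G(\hat\xi_i,\hat\xi_j)\hat\lambda_j$ force all $\hat\lambda_i>0$, contrary to (H1).

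So the critical set is compact and discrete, hence finite. Theorem 1 gives one non-degenerate solution for each critical point modulo permutations, and these solutions are distinct for small $\varepsilon$. Theorem 2 and local uniqueness show that there are no other positive solutions.

Now let $\Omega$ be $C^2$ and star-shaped about $0$. Then $n_0=0$ by Pohozaev's theorem. Suppose that $(b,\xi)\in\mathcal M_k^+$ is critical for $Q_k$, and let $W=\sum_ib_iG(\cdot,\xi_i)$. The field
$$(x\cdot\nabla W)\nabla W-\tfrac12|\nabla W|^2x+\tfrac{N-2}2W\nabla W$$
is divergence free away from the $\xi_i$. Its flux through a small sphere about $\xi_i$ is $\mathcal P(W)+\xi_i\cdot\mathcal P'(W)$, which vanishes by (3.8). Its flux through $\partial\Omega$ is $\frac12\int_{\partial\Omega}(x\cdot\nu)|\nabla W|^2$, which is positive by Hopf's lemma. This contradiction proves (H1). ∎

## 6. Convex domains: proof of Theorem 6

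We verify the hypotheses of Corollary 5. For the first lemma, compare [CT, LW]. We give a short proof that needs no regularity of the boundary.

**Lemma 6.1.** *If $\Omega$ is bounded and convex, then $D^2\varrho$ is positive definite everywhere in $\Omega$.*

*Proof.* Let $p_t$ and $p_t^\Omega$ be the free and the Dirichlet heat kernels. Then $H(x,y)=\kappa\int_0^\infty(p_t-p_t^\Omega)(x,y)\,dt$. This holds also for $x=y$, because $0\le p_t-p_t^\Omega\le C\min(1,t^{-N/2})$ locally in $\Omega\times\Omega$.

Let $\beta$ be the range of a standard Brownian bridge from $0$ to $0$ in unit time. The classical formula for the killed kernel is
$$p_t^\Omega(\xi,\xi)=(4\pi t)^{-N/2}\,\mathbb P\big(\xi+\sqrt{2t}\,\beta\subset\Omega\big).$$
Since $\Omega$ is convex, the set $\{s\ge0:\xi+s\beta\subset\Omega\}$ is an interval $[0,\mathsf r(\xi))$. Almost surely, $\mathsf r$ is a positive, finite, concave function on $\Omega$. By Tonelli's theorem,
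$$\varrho(\xi)=\kappa\,\mathbb E\int_{\mathsf r(\xi)^2/2}^\infty(4\pi t)^{-N/2}\,dt=c_N\,\mathbb E\big[\mathsf r(\xi)^{2-N}\big],\qquad c_N>0.$$

Fix $\xi$ and a unit vector $e$. Let $\mathsf a$ be the right derivative of $s\mapsto\mathsf r(\xi+se)$ at $0$. By concavity, $0<\mathsf r(\xi\pm se)\le\mathsf r(\xi)\pm\mathsf as$ for small $s$. The binomial series then gives
$$\mathsf r(\xi+se)^{2-N}+\mathsf r(\xi-se)^{2-N}-2\,\mathsf r(\xi)^{2-N}\ge(N-1)(N-2)\,\mathsf r(\xi)^{-N}\mathsf a^2s^2 .$$
Taking expectations,
$$\partial_e^2\varrho(\xi)\ge c_N(N-1)(N-2)\,\mathbb E\big[\mathsf r(\xi)^{-N}\mathsf a^2\big].$$

It remains to show that $\mathsf a\ne0$ with positive probability. Fix $s_0>0$ with $\xi-s_0e\in\Omega$. For a loop whose range is the segment $[0,e]$, we have $\mathsf r(\xi-s_0e)=\mathsf r(\xi)+s_0$. For each $x\in\Omega$, the number $1/\mathsf r(x)$ is the maximum over $\beta$ of the Minkowski gauge of $\Omega-x$. It therefore depends continuously on the loop in the uniform norm.

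So $\mathsf r(\xi-s_0e)>\mathsf r(\xi)$ on a non-empty open set of loops. This set has positive probability, since the bridge has full support. On it, concavity gives $\mathsf a<0$. ∎

Comparison with a supporting half-space gives $\varrho(\xi)\ge(2\operatorname{dist}(\xi,\partial\Omega))^{2-N}$. So $\varrho$ has exactly one critical point, and it is a non-degenerate minimum. Translate this point to the origin.

**No critical points for $k\ge2$.** We use the dilation argument of Grossi and Takahashi [GT]. For $t\le1$ we have $t\Omega\subset\Omega$, so $G(tx,ty)\ge t^{2-N}G(x,y)$. Hence
$$\frac d{dt}\Big|_{t=1}G(tx,ty)\le(2-N)G(x,y)<0.$$
Also $\xi\cdot\nabla\varrho(\xi)\ge0$ by convexity. Thus $\frac d{dt}\big|_{t=1}Q_k(\lambda,t\xi)>0$ on $\mathcal M_k^+$ for $k\ge2$, and neither $Q_k$ nor $\Psi_k$ has a critical point there. The function $Q_1$ has none either, since $\varrho>0$.

**No positive solution of $(P_0)$.** Suppose that $u$ is one. Consider $w_t=u^t-u$ on $D_t=\{x\in\Omega:|x|>t\}$, with centre $0$. By convexity, $u^t$ is defined in $D_t$, and it solves the same critical equation. We have $w_t=0$ on $|x|=t$, and $w_t>0$ on $\partial\Omega\cap\{|x|>t\}$. Every component of $D_t$ has a boundary point of the second kind, and $D_t$ is empty for large $t$.

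Lemma 2.2 gives $u(x)\le(t/|x|)^{N-2}\|u\|_\infty$ whenever $0<t<|x|$. Letting $t\to0$ gives $u=0$, a contradiction.

Thus (H1) and (H2) hold, with $n_1=1$ and $n_k=0$ for all $k\ne1$. Corollary 5 gives uniqueness and non-degeneracy. Corollary 3 gives Morse index one, and Theorem 2(b) gives $\eta_\varepsilon^2\|u_\varepsilon\|_\infty^2\to\alpha^2\min_\Omega\varrho$. ∎
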